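\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tG}{\widetilde{G}}

\title{A short proof of the regularity theorem for fractional diffusion,
advection, reaction equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ervin's theorem on the weighted Sobolev regularity of
the solution to the two-sided fractional diffusion, advection, reaction equation
on an interval, with the same hypotheses and the same exponents. The central
difficulty is to bound multiplication by the Jacobi weight which describes the
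solution near the endpoints. We multiply by its two factors one at a time. Each
factor has a matrix, between suitable Jacobi bases, whose entries are quotients
of Gamma functions, and the bound follows from the size of these entries. No
Slobodeckij semi-norms, Hardy inequalities or localized spaces are needed.
\end{abstract}

\section{Introduction}

This note concerns the boundary value problem
\begin{align}
\cL_r^\alpha u(x)+b(x)Du(x)+c(x)u(x)&=f(x),\qquad x\in\I:=(0,1),\label{prob}\\
u(0)=u(1)&=0.\label{bc}
\end{align}
Here $D=d/dx$, $1<\alpha<2$, $0\le r\le1$, $c-\frac12Db\ge0$, and
$\cL_r^\alpha:=-D\,\mathbf I_r\,D$, with
\[
\mathbf I_r v(x):=\frac{r}{\Gamma(2-\alpha)}\int_0^x\frac{v(y)\,dy}{(x-y)^{\alpha-1}}
+\frac{1-r}{\Gamma(2-\alpha)}\int_x^1\frac{v(y)\,dy}{(y-x)^{\alpha-1}} .
\]
Even for smooth data the solution is usually singular at the endpoints. One
therefore writes $u=\omega\phi$, where $\omega=(1-x)^{\alpha-\beta}x^\beta$ and
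$\beta$ depends on $\alpha$ and $r$, and asks how regular $\phi$ is.

Ervin and Roop \cite{ER} showed that the problem is well posed in
$H_0^{\alpha/2}(\I)$. For $b=c=0$ it can be solved explicitly with Jacobi
polynomials; see \cite{ABBM} for $r=1/2$ and \cite{EHR,JCE,MK} for general $r$.
A constant reaction term was studied by Hao, Lin and Zhang \cite{HLZ}, and
constant advection and reaction terms, for $r=1/2$, by Hao and Zhang \cite{HZ}.
The general result is due to Ervin \cite[Theorems 7.1 and 7.2]{Erv}. With
$m=\min\{\beta,\alpha-\beta\}$, it says that in the Jacobi-weighted Sobolev
scale $\phi$ is $\alpha$ orders smoother than $f$, provided the order of $f$ is
below $\alpha+m+1$ when $b=0$, and below $\alpha+m-1$ in general.

The proof in \cite{Erv} is a bootstrap, and most of the work goes into
estimating the product $\omega\phi$. For this the weighted spaces are described
in three equivalent ways, one of them by a weighted Slobodeckij semi-norm. The
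problem is localized at each endpoint, and the resulting double integrals are
bounded using Hardy's inequality and an induction on the order
\cite[Section 6]{Erv}. We know of no other proof for general $r$. The numerical
analysis in \cite{ZEW} quotes both the theorem and this product estimate.

We keep Ervin's bootstrap, including his choice of target spaces for
$\omega\phi$, and replace the product estimate. Multiplication by $x^\nu$, from
the Jacobi basis with parameters $(\mu,\nu)$ to the one with parameters
$(\mu,\sigma)$, has a matrix that can be written in closed form. Near the
diagonal it is dominated by a summable convolution kernel, and the rest of it is
Hilbert--Schmidt. Since the parameter $\mu$ at the other endpoint is arbitrary,
the two factors of $\omega$ can be applied in succession.

The closed form is not claimed as new. Integrals of this type are tabulated in
\cite[\S16.4]{Erd}, and Dyda, Kuznetsov and Kwa\'snicki \cite{DKK} use the case
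$\nu=\sigma$ as a mass matrix for computing eigenvalues of the fractional
Laplacian. Treating a band around the diagonal separately is also customary in
transplantation theorems for Jacobi coefficients; see \cite{ACL}. Our
contribution is to obtain the product estimate from these ingredients. No result
of \cite{Erv} is used. Apart from textbook facts, the only input is the identity
\eqref{eig} for the pure diffusion operator, which \cite{Erv} also takes from
the earlier literature.

Section \ref{sec:not} collects the formulas we use, and Section \ref{sec:sp}
introduces the weighted spaces. The product estimate is proved in Section
\ref{sec:prod}. In Section \ref{sec:reg} we state and prove the regularity
theorem.

\section{Notation and classical formulas}\label{sec:not}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the summation
indices and of the function being estimated, and $A\sim B$ if
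$A\lesssim B\lesssim A$. Let $\mathbb N_0=\{0,1,\dots\}$ and
$(y)_i=y(y+1)\cdots(y+i-1)$. The function $1/\Gamma$ is zero at the poles of
$\Gamma$. For fixed $y,z>0$, Stirling's formula gives
\begin{equation}\label{stir}
\Gamma(n+y)/\Gamma(n+z)\sim(n+1)^{y-z},\qquad n\in\mathbb N_0 .
\end{equation}

\noindent\textbf{Jacobi polynomials.}
For $\mu,\nu>-1$ let $\rho^{(\mu,\nu)}:=(1-x)^\mu x^\nu$ and
$G_n^{(\mu,\nu)}(x):=P_n^{(\mu,\nu)}(2x-1)$. From \cite[Chapter IV]{Sz},
\begin{gather}
\rho^{(\mu,\nu)}G_n^{(\mu,\nu)}=\frac{(-1)^n}{n!}D^n\rho^{(\mu+n,\nu+n)},\label{rod}\\
G_n^{(\mu,\nu)}(x)=(-1)^n\frac{(\nu+1)_n}{n!}
\sum_{i=0}^n\frac{(-n)_i\,(n+\mu+\nu+1)_i}{i!\,(\nu+1)_i}\,x^i,\label{ser}\\
h_n^{(\mu,\nu)}:=\int_0^1\rho^{(\mu,\nu)}\big(G_n^{(\mu,\nu)}\big)^2dx
\sim(n+1)^{-1}.\label{nrm}
\end{gather}
The polynomials $\tG_n^{(\mu,\nu)}:=G_n^{(\mu,\nu)}/(h_n^{(\mu,\nu)})^{1/2}$ are
an orthonormal basis of $L^2(\I,\rho^{(\mu,\nu)}dx)$. For $n\ge1$ they satisfy
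\begin{equation}\label{der}
D\big(\rho^{(\mu+1,\nu+1)}\tG_{n-1}^{(\mu+1,\nu+1)}\big)
=-d_n\,\rho^{(\mu,\nu)}\tG_n^{(\mu,\nu)},\qquad
d_n:=\sqrt{n(n+\mu+\nu+1)}\sim n .
\end{equation}

\noindent\textbf{The diffusion operator.}
Throughout, $\beta\in[\alpha-1,1]$ is fixed by Condition A of \cite{Erv}, namely
\[
r=\frac{\sin\pi\beta}{\sin\pi(\alpha-\beta)+\sin\pi\beta}.
\]
We put $m:=\min\{\beta,\alpha-\beta\}\ge\alpha-1$ and
\[
\omega:=\rho^{(\alpha-\beta,\beta)},\quad
\omega^*:=\rho^{(\beta,\alpha-\beta)},\quad
\tG_n:=\tG_n^{(\alpha-\beta,\beta)},\quad
\tG_n^*:=\tG_n^{(\beta,\alpha-\beta)} .
\]
It is proved in \cite{EHR,JCE,MK} that on $\I$, for $n\in\mathbb N_0$,
\begin{equation}\label{eig}
\cL_r^\alpha(\omega\tG_n)=\lambda_n\tG_n^*,\qquad
\cL_{1-r}^\alpha(\omega^*\tG_n^*)=\lambda_n\tG_n,
\end{equation}
where
\[
\lambda_n=\frac{-\sin\pi\alpha}{\sin\pi(\alpha-\beta)+\sin\pi\beta}\,
\frac{\Gamma(n+1+\alpha)}{n!}\sim(n+1)^\alpha .
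\]
The second identity is the first with $(r,\beta)$ replaced by
$(1-r,\alpha-\beta)$.

\section{Weighted Sobolev spaces and Jacobi coefficients}\label{sec:sp}

\begin{definition}
For $t\in\R$ and $\mu,\nu>-1$, the space $H^t_{(\mu,\nu)}=H^t_{(\mu,\nu)}(\I)$
consists of the series $v=\sum_{n\ge0}v_n\tG_n^{(\mu,\nu)}$ with
\[
\|v\|_{t,(\mu,\nu)}^2:=\sum_{n\ge0}(n+1)^{2t}v_n^2<\infty .
\]
For $k\in\mathbb N_0$, the space $W_w^{k,\infty}$ consists of the functions $g$
with $(x(1-x))^{j/2}D^jg\in L^\infty(\I)$ for $0\le j\le k$.
\end{definition}

These are the spaces in which the results of \cite{Erv} are stated. We have
$H^0_{(\mu,\nu)}=L^2(\I,\rho^{(\mu,\nu)}dx)$. Its inner product
$\langle v,w\rangle=\sum v_nw_n$ extends to a pairing which identifies
$H^{-t}_{(\mu,\nu)}$ with the dual of $H^t_{(\mu,\nu)}$. The next two lemmas are
known (see \cite{BG} and \cite[Sections 4 and 7]{Erv}), and we include their
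short proofs.

\begin{lemma}\label{lem:D}
The formula $Dv:=\sum_{n\ge1}d_nv_n\tG_{n-1}^{(\mu+1,\nu+1)}$ defines a bounded
map $H^t_{(\mu,\nu)}\to H^{t-1}_{(\mu+1,\nu+1)}$. If $v\in W_w^{k,\infty}$, then
$Dv,\dots,D^kv$ so defined are the usual derivatives, and
\begin{equation}\label{int}
\|v\|_{k,(\mu,\nu)}^2\sim\sum_{j=0}^k\int_0^1\rho^{(\mu+j,\nu+j)}|D^jv|^2dx .
\end{equation}
\end{lemma}

\begin{proof}
The map is bounded because $d_n\sim n$. For $j<k$, multiply \eqref{der}, with
parameters $(\mu+j,\nu+j)$, by the usual derivative $D^jv$ and integrate by
parts. There are no boundary terms, since $\rho^{(\mu+j+1,\nu+j+1)}D^jv$ tends
to zero at both endpoints. This shows that $D^{j+1}v$ has the asserted
coefficients. By Parseval's identity the $j$th integral in \eqref{int} is then
comparable to $\sum_{n\ge j}(n+1)^{2j}v_n^2$, and we sum over $j$.
\end{proof}

\begin{lemma}\label{lem:mult}
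If $g\in W_w^{k,\infty}$ and $|t|\le k$, then $v\mapsto gv$ is bounded on
$H^t_{(\mu,\nu)}$. For $t<0$ the product is defined by
$\langle gv,w\rangle:=\langle v,gw\rangle$.
\end{lemma}

\begin{proof}
The case $t=0$ is clear. For a polynomial $v$ and $j\le k$, Leibniz's rule gives
\[
(x(1-x))^{j/2}|D^j(gv)|\lesssim\sum_{i=0}^j(x(1-x))^{i/2}|D^iv| .
\]
The case $t=k$ follows from \eqref{int} and the density of the polynomials.
Interpolation between weighted $\ell^2$ spaces \cite[Theorem 5.4.1]{BL} gives
$0<t<k$, and duality gives $-k\le t<0$.
\end{proof}

\section{Regularity of the products $x^\nu\psi$ and $\omega\phi$}\label{sec:prod}

We first compute the matrix of multiplication by $x^\nu$ and then estimate it.

\begin{lemma}\label{lem:M}
Let $\mu,\sigma>-1$, $\nu>0$ and $\gamma:=\nu+\sigma+1$. For
$n,k\in\mathbb N_0$, the integral
$M_{nk}:=\int_0^1\rho^{(\mu,\sigma)}\,G_n^{(\mu,\sigma)}\,x^\nu G_k^{(\mu,\nu)}\,dx$
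equals
\begin{equation}\label{M}
\frac{\Gamma(n+\sigma+1)}{n!}\cdot\frac{\Gamma(k+\nu+1)}{k!}\cdot
\frac{\Gamma(n+k+\mu+1)}{\Gamma(n+k+\mu+1+\gamma)}\cdot
\frac{\Gamma(\gamma)}{\Gamma(n-k+\sigma+1)\,\Gamma(k-n+\nu+1)} .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $\nu$, so we may assume that $\nu$ is not an
integer. For $z>0$, formula \eqref{rod}, $n$ integrations by parts and the Beta
integral give
\[
\int_0^1\rho^{(\mu,\sigma)}G_n^{(\mu,\sigma)}x^z\,dx
=\frac{\Gamma(z+1)}{n!\,\Gamma(z+1-n)}\,
\frac{\Gamma(n+\mu+1)\,\Gamma(z+\sigma+1)}{\Gamma(n+\mu+z+\sigma+2)} .
\]
(The integrated terms are $O(\rho^{(\mu+1,z+\sigma+1)})$, so they vanish at the
endpoints.) Expanding $G_k^{(\mu,\nu)}$ by \eqref{ser} and taking $z=\nu+i$, we
obtain
\[
M_{nk}=\frac{(-1)^k\,\Gamma(k+\nu+1)\,\Gamma(n+\mu+1)\,\Gamma(\gamma)}
{k!\,n!\,\Gamma(\nu+1-n)\,\Gamma(n+\mu+1+\gamma)}
\sum_{i=0}^k\frac{(-k)_i\,(k+\mu+\nu+1)_i\,(\gamma)_i}
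{i!\,(\nu+1-n)_i\,(n+\mu+1+\gamma)_i}.
\]
The Pfaff--Saalsch\"utz formula \cite[Theorem 2.2.6]{AAR} states that
\[
\sum_{i=0}^k\frac{(-k)_i\,(A)_i\,(B)_i}{i!\,(C)_i\,(1+A+B-C-k)_i}
=\frac{(C-A)_k\,(C-B)_k}{(C)_k\,(C-A-B)_k}.
\]
Take $A=k+\mu+\nu+1$, $B=\gamma$ and $C=\nu+1-n$, and use
$(-y)_k=(-1)^k(y-k+1)_k$. The sum in $M_{nk}$ becomes
\[
(-1)^k\,\frac{(n+\mu+1)_k\,(n-k+\sigma+1)_k}{(\nu+1-n)_k\,(n+\mu+1+\gamma)_k},
\]
and \eqref{M} follows.
\end{proof}

\begin{theorem}\label{thm:prod}
Let $\mu,\sigma>-1$, $\nu>0$ and $\nu+\sigma>0$. For $0\le t<2\nu+\sigma+1$,
multiplication by $x^\nu$ is bounded from $H^t_{(\mu,\nu)}$ to
$H^t_{(\mu,\sigma)}$.
\end{theorem}

\begin{proof}
Since $x^{2\nu+\sigma}\le x^\nu$, the map is bounded for $t=0$, so it may be
applied to a Jacobi series term by term. With $N=n+1$ and $K=k+1$, it therefore
suffices to show that the matrix
\[
T_{nk}:=(N/K)^t\,|M_{nk}|\,\big(h_n^{(\mu,\sigma)}h_k^{(\mu,\nu)}\big)^{-1/2}
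\]
is bounded on $\ell^2$.

The last factor in \eqref{M} depends only on $j=n-k$, and it is
$O((1+|j|)^{-\gamma})$. Indeed, for large positive $j$ the reflection formula
gives $|1/\Gamma(\nu+1-j)|\le\Gamma(j-\nu)/\pi$, and
$\Gamma(j-\nu)/\Gamma(j+\sigma+1)\sim j^{-\gamma}$. For large negative $j$,
exchange $\nu$ and $\sigma$. Applying \eqref{stir} to the other three factors
and using \eqref{nrm}, we find
\begin{equation}\label{T}
T_{nk}\lesssim\frac{N^{\theta}K^{\gamma-\theta}}{(N+K)^\gamma\,(1+|N-K|)^\gamma},
\qquad\theta:=t+\sigma+\tfrac12 .
\end{equation}
Here $\gamma>1$, and both $\theta$ and $\gamma-\theta$ are less than
$2\gamma-\frac12$. For $\theta$ this is the hypothesis $t<2\nu+\sigma+1$. For
$\gamma-\theta$ it follows from $\theta>-\frac12$ and $\gamma>1$.

Split the matrix into three parts. Where $K/2\le N\le2K$ we have
$T_{nk}\lesssim(1+|n-k|)^{-\gamma}$. This is a summable convolution kernel, so
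that part is bounded on $\ell^2$. The part where $N>2K$ is Hilbert--Schmidt,
since
\[
\sum_{N>2K}T_{nk}^2\lesssim\sum_{K\ge1}K^{2\gamma-2\theta}\sum_{N>2K}N^{2\theta-4\gamma}
\lesssim\sum_{K\ge1}K^{1-2\gamma}<\infty .
\]
So is the part where $K>2N$, because the bound \eqref{T} is unchanged when
$(N,\theta)$ and $(K,\gamma-\theta)$ are exchanged.
\end{proof}

\begin{corollary}\label{cor:omega}
For $j\in\{0,1\}$ and $0\le t<\alpha+m+1-j$, multiplication by $\omega$ is
bounded from $H^t_{(\alpha-\beta,\beta)}$ to $H^t_{(\beta-j,\,\alpha-\beta-j)}$.
\end{corollary}

\begin{proof}
Factor the map as
\[
H^t_{(\alpha-\beta,\,\beta)}\xrightarrow{\ x^\beta\ }
H^t_{(\alpha-\beta,\,\alpha-\beta-j)}\xrightarrow{\ (1-x)^{\alpha-\beta}\ }
H^t_{(\beta-j,\,\alpha-\beta-j)} .
\]
The first arrow is Theorem \ref{thm:prod} with
$(\nu,\sigma)=(\beta,\alpha-\beta-j)$. The reflection $x\mapsto1-x$ is an
isometry from $H^t_{(\mu,\nu)}$ onto $H^t_{(\nu,\mu)}$, and it turns the second
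arrow into Theorem \ref{thm:prod} with $(\nu,\sigma)=(\alpha-\beta,\beta-j)$.
In both cases all weight parameters exceed $-1$, $\nu+\sigma=\alpha-j>0$, and
$2\nu+\sigma+1\ge\alpha+m+1-j$.
\end{proof}

\noindent\textbf{Remark.}
The range of $t$ in Theorem \ref{thm:prod} cannot be extended upwards when $\nu$
is not an integer. By \eqref{M} with $k=0$, the coefficients of $x^\nu$ have
exact order $n^{-2\nu-\sigma-3/2}$, so
$x^\nu\notin H^{2\nu+\sigma+1}_{(\mu,\sigma)}$. The product estimate
\cite[Theorem 6.4]{Erv} allows more general powers of $x$, but only the power
matching the weight is needed below.

\section{Regularity of the solution to \eqref{prob}, \eqref{bc}}\label{sec:reg}

In this section $X^t:=H^t_{(\alpha-\beta,\beta)}$ and
$Y^t:=H^t_{(\beta,\alpha-\beta)}$, and $\langle\cdot,\cdot\rangle$ is the
pairing of $Y^{-1}$ with $Y^1$.

\subsection{The weak formulation}

Let $V:=H_0^{\alpha/2}(\I)$, the closure of $C_c^\infty(\I)$ in
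$H^{\alpha/2}(\R)$. Its dual is $H^{-\alpha/2}(\I)$. As $\frac12<\frac\alpha2<1$,
the space $H^{\alpha/2}(\R)$ is an algebra, and we have the Sobolev embeddings
\[
W^{1,\kappa}(\R)\subset H^{\alpha/2}(\R)\subset C^{0,(\alpha-1)/2}(\R),
\qquad\kappa:=2/(3-\alpha)\in(1,2).
\]
In particular $|v(x)|^2\lesssim(x(1-x))^{\alpha-1}\|v\|_V^2$ for $v\in V$. Since
$\omega,\omega^*\ge x(1-x)$, this gives
\begin{equation}\label{VX}
\|v/\omega\|_{X^0}+\|v/\omega^*\|_{Y^0}\lesssim\|v\|_V .
\end{equation}

\begin{lemma}[See \cite{ER}]\label{lem:LM}
Let $b\in W_w^{1,\infty}$, $c\in L^\infty(\I)$ and $c-\frac12Db\ge0$. The forms
\[
B_0(w,v):=\int_0^1v\,\cL_r^\alpha w\,dx,\qquad
B_1(w,v):=\int_0^1(b\,Dw+cw)\,v\,dx
\]
on $C_c^\infty(\I)$ extend boundedly to $V\times V$, and $B_0+B_1$ is coercive.
\end{lemma}

\begin{proof}
On $C_c^\infty(\I)$ the operator $\cL_r^\alpha$ is the Fourier multiplier with
symbol $-r(i\xi)^\alpha-(1-r)(-i\xi)^\alpha$. This symbol has modulus at most
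$|\xi|^\alpha$ and real part $|\cos(\pi\alpha/2)|\,|\xi|^\alpha$. By
Plancherel's theorem and the Poincar\'e inequality in $V$, the form $B_0$ is
bounded and coercive. Since $\kappa<2$, we have $Db\in L^\kappa(\I)$, so $b$
extends to an element of $W^{1,\kappa}(\R)\subset H^{\alpha/2}(\R)$. Hence
\[
\Big|\int_0^1bv\,Dw\,dx\Big|\le\|bv\|_{H^{\alpha/2}(\R)}\|Dw\|_{H^{-\alpha/2}(\R)}
\lesssim\|v\|_V\|w\|_V,
\]
and $B_1$ is bounded. Finally, $B_1(w,w)=\int_0^1(c-\frac12Db)w^2dx\ge0$ for
$w\in C_c^\infty(\I)$.
\end{proof}

A \emph{solution} of \eqref{prob}, \eqref{bc} is a function $u\in V$ such that
$B_0(u,v)+B_1(u,v)=f(v)$ for all $v\in V$.

An element $g\in Y^{-1}$ defines the distribution
$\zeta\mapsto\langle g,\zeta/\omega^*\rangle$, $\zeta\in C_c^\infty(\I)$, which
is the usual $\int_0^1g\zeta\,dx$ when $g\in Y^0$. This gives meaning to
$H^{-\alpha/2}(\I)\cap Y^s$ for $s\ge-1$. The next lemma shows how to recover
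the Jacobi coefficients of such a distribution.

\begin{lemma}\label{lem:test}
The functions $e_n:=\omega^*\tG_n^*$ belong to $V$. If $F\in H^{-\alpha/2}(\I)$
and $g\in Y^{-1}$ agree as distributions, then $F(e_n)=g_n$.
\end{lemma}

\begin{proof}
Choose $\chi_\delta\in C_c^\infty(\I)$ with $0\le\chi_\delta\le1$,
$\chi_\delta=1$ on $[\delta,1-\delta]$, and $|D\chi_\delta|\lesssim1/\delta$.
Uniformly in $\delta$,
\[
\big|D\big((1-\chi_\delta)e_n\big)\big|\lesssim\frac{\omega^*}{x(1-x)},\qquad
\big|D\big((1-\chi_\delta)\tG_n^*\big)\big|\lesssim\frac1{x(1-x)} .
\]
The function $\omega^*/(x(1-x))$ lies in $L^\kappa(\I)\subset L^1(\I)$, because
$(1-m)\kappa\le(2-\alpha)\kappa<1$. Let $\delta\to0$. By dominated convergence,
$\chi_\delta e_n\to e_n$ in $W^{1,\kappa}(\R)$, and hence in $H^{\alpha/2}(\R)$.
By dominated convergence and \eqref{int}, $\chi_\delta\tG_n^*\to\tG_n^*$ in
$Y^1$. Now pass to the limit in
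$F(\chi_\delta e_n)=\langle g,\chi_\delta\tG_n^*\rangle$.
\end{proof}

\subsection{The regularity theorem}

Cases (R) and (A) below are Theorems 7.1 and 7.2 of \cite{Erv}, respectively.

\begin{theorem}\label{thm:main}
Let $s>-1$, and consider either of the cases
\[
\text{\rm(R)}\quad b=0,\ \ s_*:=\alpha+m+1;\qquad\qquad
\text{\rm(A)}\quad b\text{ general},\ \ s_*:=\alpha+m-1 .
\]
With $k:=\lceil\min\{s,s_*\}\rceil$, suppose that $c\in W_w^{k,\infty}$,
$b\in W_w^{\max\{1,k\},\infty}$, $c-\frac12Db\ge0$, and
\[
f\in H^{-\alpha/2}(\I)\cap H^s_{(\beta,\alpha-\beta)}(\I).
\]
Then \eqref{prob}, \eqref{bc} has exactly one solution $u$. It has the form
$u=(1-x)^{\alpha-\beta}x^\beta\phi$, where
\[
\phi\in H^{\alpha+\min\{s,\,s_*-\epsilon\}}_{(\alpha-\beta,\beta)}(\I)
\qquad\text{for every }\epsilon>0 .
\]
\end{theorem}

\begin{proof}
We have $s_*>0$ and $k\ge0$. As the spaces are nested, we may assume
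$\epsilon<s_*$. Then $t:=\min\{s,s_*-\epsilon\}$ satisfies $-1<t<s_*$ and
$t\le k$.

\smallskip\noindent\underline{Step 1}: \emph{Existence and uniqueness.}
Lemma \ref{lem:LM} and the Lax--Milgram theorem give a unique solution $u\in V$.
By \eqref{VX}, $\phi:=u/\omega\in X^0$.

\smallskip\noindent\underline{Step 2}: \emph{The lower order terms lose at most
one order.} Put $\cK\psi:=b\,D(\omega\psi)+c\,\omega\psi$. We claim that
\begin{equation}\label{K}
\|\cK\psi\|_{Y^\tau}\lesssim\|\psi\|_{X^{\tau+1}},\qquad-1\le\tau\le t .
\end{equation}
The advection term occurs only in case (A). There $0\le\tau+1<\alpha+m$ and
$|\tau|\le\max\{1,k\}$, so Corollary \ref{cor:omega} with $j=1$ and Lemmas
\ref{lem:D} and \ref{lem:mult} give bounded maps
\[
X^{\tau+1}\xrightarrow{\ \omega\ }H^{\tau+1}_{(\beta-1,\,\alpha-\beta-1)}
\xrightarrow{\ D\ }Y^\tau\xrightarrow{\ b\ }Y^\tau .
\]
For the reaction term let $\tau_+:=\max\{\tau,0\}$. Then $\tau_+<\alpha+m+1$ and
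$\tau_+\le k$, so Corollary \ref{cor:omega} with $j=0$ and Lemma \ref{lem:mult}
give bounded maps
\[
X^{\tau+1}\subset X^{\tau_+}\xrightarrow{\ \omega\ }Y^{\tau_+}
\xrightarrow{\ c\ }Y^{\tau_+}\subset Y^\tau .
\]

\smallskip\noindent\underline{Step 3}: \emph{The equation for the coefficients.}
For $w\in V$, $\psi:=w/\omega$ and $\zeta\in C_c^\infty(\I)$ we have
\begin{equation}\label{ids}
B_0(w,e_n)=\lambda_n\psi_n,\qquad
B_1(w,\zeta)=\langle\cK\psi,\zeta/\omega^*\rangle .
\end{equation}
Indeed, all four expressions are continuous in $w\in V$, by Lemma \ref{lem:LM},
\eqref{VX}, and \eqref{K} with $\tau=-1$. So we may take $w\in C_c^\infty(\I)$.
Then $\cK\psi$ is the function $b\,Dw+cw$, which gives the second identity. For
the first, note that $e_n$ is absolutely continuous and vanishes at $0$ and $1$.
Integration by parts, Fubini's theorem and \eqref{eig} give
\[
B_0(w,e_n)=\int_0^1De_n\;\mathbf I_rDw\,dx=\int_0^1Dw\;\mathbf I_{1-r}De_n\,dx
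=\lambda_n\int_0^1w\,\tG_n\,dx=\lambda_n\psi_n .
\]
Now test the equation with $e_n$. Using \eqref{ids}, and applying Lemma
\ref{lem:test} to $B_1(u,\cdot)$ and to $f$, we obtain
\begin{equation}\label{coef}
\lambda_n\phi_n+(\cK\phi)_n=f_n,\qquad n\in\mathbb N_0 .
\end{equation}

\smallskip\noindent\underline{Step 4}: \emph{The bootstrap.}
Since $\lambda_n\sim(n+1)^\alpha$, \eqref{coef} and \eqref{K} show that
\[
\|\phi\|_{X^{\tau+\alpha}}\lesssim\|f\|_{Y^t}+\|\phi\|_{X^{\tau+1}},
\qquad-1\le\tau\le t .
\]
Apply this successively with $\tau_i:=\min\{t,\,-1+i(\alpha-1)\}$,
$i=0,1,\dots$. The right hand side is finite for $i=0$ by Step 1, and at each
later stage because $\tau_{i+1}+1\le\tau_i+\alpha$. As $\alpha>1$, we reach
$\tau_i=t$ after finitely many stages. Thus $\phi\in X^{t+\alpha}$.
\end{proof}

By \eqref{eig}, the system \eqref{coef} is equation \eqref{prob} for
$u=\omega\phi$ with $\cL_r^\alpha$ applied term by term. It makes sense for
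every $\phi\in X^0$, whether or not $\omega\phi\in V$. We finish by showing that
uniqueness holds in this larger class too. A compact perturbation argument, of
the kind used in \cite{ZEW}, then solves \eqref{coef} without the assumption
$f\in H^{-\alpha/2}(\I)$.

\begin{corollary}
Let $b$, $c$ and $t$ be as in Theorem \ref{thm:main} and its proof. For every
$f\in Y^t$ the system \eqref{coef} has exactly one solution $\phi\in X^0$, and
$\|\phi\|_{X^{t+\alpha}}\lesssim\|f\|_{Y^t}$.
\end{corollary}

\begin{proof}
Let $\phi\in X^0$ solve \eqref{coef} with $f=0$. The coefficients $b$ and $c$
satisfy the hypotheses of the theorem for $s=0$, so Steps 2 and 4 give
$\phi\in X^\alpha$ and $g:=-\cK\phi\in Y^0$. By \eqref{VX},
$g\in H^{-\alpha/2}(\I)$. Let $w\in V$ solve $B_0(w,\cdot)=g$. By \eqref{ids}
and Lemma \ref{lem:test}, $\lambda_n(w/\omega)_n=g_n=\lambda_n\phi_n$, so
$w=\omega\phi$. The second identity in \eqref{ids} now gives $B_1(w,\cdot)=-g$.
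Hence $(B_0+B_1)(w,w)=0$, and $\phi=0$.

The diagonal map $\psi\mapsto\sum\lambda_n\psi_n\tG_n^*$ is an isomorphism from
$X^{t+\alpha}$ onto $Y^t$. The map $\cK$ is compact between these spaces, by
\eqref{K} and the compactness of $X^{t+\alpha}\subset X^{t+1}$. Their sum is
injective, so by the Fredholm alternative it is an isomorphism.
\end{proof}

\end{document}
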